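\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Sharp linewidth bounds for plasmon Raman scattering from non-Drude metals and the 1800 cm$^{-1}$ band of La$_{0.7}$Sr$_{0.3}$MnO$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Drude formulas that convert the position and width of a plasmon into a carrier density and a resistivity are replaced by sharp inequalities. These hold for any distribution of relaxation rates, at any damping, and with a dispersive transparent background. For a constant background, the half maximum points $\omega_\pm$ of the frequency weighted Raman intensity give $\rho_{dc}\le(4\pi/\epsilon_\infty)(1/\omega_--1/\omega_+)$, with equality only for a single Drude term. A companion inequality limits the optical conductivity. We also find every conductivity of this class that has a given plasmon pole. If the 1800 cm$^{-1}$ band of La$_{0.7}$Sr$_{0.3}$MnO$_3$ is a plasmon, its resistivity test is only a one-sided condition, while the conductivity at 0.29 eV must be below 190 $\Omega^{-1}$cm$^{-1}$. Published spectra of cleaved crystals indicate at least four times this value.
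\end{abstract}

\maketitle

The number of mobile carriers and the way they lose momentum are central questions for the ferromagnetic metallic phase of the colossal magnetoresistance manganites. A plasmon carries information on both. Gupta, Sood, Mahesh and Rao \cite{gupta} found a Raman band in sintered La$_{0.7}$Sr$_{0.3}$MnO$_3$ at $\omega_0\approx1800$ cm$^{-1}$, with full width $\Gamma\approx1400$ cm$^{-1}$. They assigned it to a plasmon using the Drude relations
\begin{equation}
D\equiv\frac{4\pi ne^2}{m^\star m_e}=\epsilon_\infty\omega_0^2,\qquad
\rho_{dc}=\frac{4\pi\Gamma}{\epsilon_\infty\omega_0^2}.
\label{drude}
\end{equation}
With $\epsilon_\infty=4.9$ these give $n/m^\star=1.8\times10^{20}$ cm$^{-3}$ and 5.3 m$\Omega$ cm. The first number is 4\% of the doped density, and the deficit was ascribed to localisation. The second was compared with the measured 0.4 m$\Omega$ cm at 15 K and 3.5 m$\Omega$ cm at 300 K, and was taken to support the assignment.

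Later work showed that this material is not a simple Drude metal. Takenaka et al.\ \cite{takenaka} found on cleaved crystals a strong continuum, centered at zero frequency and extending to 1.6 eV, that decays too slowly for one Drude term. Thin films show a narrow Drude component together with a large mid-infrared conductivity \cite{quijada,simpson}. Liu et al.\ \cite{liu} reported a nearly flat low frequency Raman continuum in the metallic phase of manganites. It is therefore necessary to know what a plasmon line implies when Eq.~(\ref{drude}) cannot be used.

The available answers are partial. The extended Drude analysis \cite{allen} needs the absolute complex conductivity. Plasmon widths in correlated metals are at present compared with optical scattering rates \cite{roder} or computed for particular materials \cite{krsnik}. The formulas of Wang and Shen \cite{wang} and of Yaghjian and Best \cite{yaghjian} obtain a width from a frequency derivative. They are narrow line approximations, and no such relation holds for all passive systems \cite{gustafsson}. Raman, Shin and Fan \cite{raman} bounded the loss rate of a plasmonic mode from above by the damping rates of the medium. Eremenko and Ivanov \cite{eremenko}, studying heat conduction with memory, proved that the dispersion function used below has at most one pair of complex zeros. In this paper we derive exact and sharp bounds on the resistivity, the carrier density and the optical conductivity from the unnormalised line shape on the real frequency axis. We know of no earlier bounds of this kind for a broad line. The work is analytical, and all experimental numbers are quoted from the literature.

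We use Gaussian units and put $s=-i\omega$. The long wavelength dielectric function is taken to be
\begin{equation}
\epsilon=\epsilon_b(\omega)+\frac{S(s)}{s},\qquad
S(s)\equiv4\pi\sigma=\int_0^\infty\frac{d\nu(\gamma)}{s+\gamma}.
\label{model}
\end{equation}
Here $\nu$ is any positive measure with finite nonzero weight $D=\int d\nu$ and finite $S(0)=4\pi/\rho_{dc}$. We call such a metal relaxational. Every linearised Boltzmann equation with a symmetric nonnegative collision operator $C$ gives this form, because $\sigma\propto\langle v|(s+C)^{-1}|v\rangle$ and $\nu$ is the spectral measure of $C$. The number of bands, the Fermi surface and the inelasticity of the collisions are arbitrary. The class also contains the saturating $\omega^2$ scattering rate applied to manganites in Ref.~\cite{simpson}.

The background $\epsilon_b$ is assumed real, positive, continuous and nondecreasing in a frequency window containing the band. This allows for phonon and interband absorption outside the window, since a passive dielectric function increases wherever there is no absorption \cite{landau}. All frequencies at which $\epsilon_b$ is evaluated lie in this window.

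After removal of the Bose factor, the Raman intensity from charge density fluctuations is proportional to \cite{cardona}
\begin{equation}
I(\omega)=\epsilon_b^2\,{\rm Im}(-1/\epsilon).
\end{equation}
Its scale will not be needed. We define
\[
G=\omega I,\qquad H=\frac{I}{\omega\epsilon_b^2},\qquad
\sigma_1={\rm Re}\,\sigma,\qquad \rho_1={\rm Re}(1/\sigma).
\]

Our first result concerns $G$. Let it have a maximum at an interior point $\omega_m$ of the window and fall to half that value at $\omega_-<\omega_m<\omega_+$. Then every relaxational metal obeys
\begin{gather}
\rho_{dc}\le\rho_1(\omega_-)\le
4\pi\,\frac{[\omega_-^2\epsilon_b(\omega_-)]^{-1}-[\omega_+^2\epsilon_b(\omega_+)]^{-1}}
{\omega_-^{-1}+\omega_+^{-1}},
\label{rho}\\
D\ge\epsilon_b(\omega_m)\,\omega_m^2 .
\label{dens}
\end{gather}
For $\epsilon_b=\epsilon_\infty$ the right side of Eq.~(\ref{rho}) is $(4\pi/\epsilon_\infty)(1/\omega_--1/\omega_+)$. Each of $\rho_{dc}$ and $D$ attains its bound if and only if $S$ is a single Drude term. Thus Eq.~(\ref{drude}) is the extreme case, and any spread of relaxation rates makes it overestimate the resistivity and underestimate the density.

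Our second result concerns $H$. If $H$ has a maximum and falls to half that value at $\Omega_-$ and $\Omega_+$ on either side, then
\begin{equation}
4\pi\sigma_1(\Omega_+)\le
\frac{\Omega_+^2\epsilon_b(\Omega_+)-\Omega_-^2\epsilon_b(\Omega_-)}{\Omega_++\Omega_-}.
\label{sig}
\end{equation}
For a constant background the right side is $\epsilon_\infty(\Omega_+-\Omega_-)$. When only the upper flank is known, we still have
\begin{equation}
4\pi\sigma_1(\Omega)\le\Omega\,\epsilon_b(\Omega)
\quad\text{if } H(\Omega)\le\tfrac12H(\omega)\text{ for some }\omega<\Omega .
\label{flank}
\end{equation}
Neither bound can be improved by a constant factor.

All four inequalities follow from one lemma. Consider a Stieltjes function
\begin{equation}
\Sigma(\zeta)=a+\int_{[0,\infty)}\frac{dw(\lambda)}{\zeta+\lambda},
\label{st}
\end{equation}
where $a\ge0$ and $w$ is a nonzero positive measure with $\int dw/(1+\lambda)<\infty$. We use the standard theorem (Ref.~\cite{ssv}, Theorems 6.2 and 7.3) that its reciprocal has the form
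\begin{equation}
\frac1{\Sigma(\zeta)}=\alpha+\beta\zeta+\int_{(0,\infty)}\frac{\zeta\,dm(\eta)}{\zeta+\eta},
\label{rec}
\end{equation}
with $\alpha,\beta\ge0$, $m\ge0$ and $\int dm/(1+\eta)<\infty$. For $u>0$ write $\Sigma(iu)=R-iuB$, so that
\[
R(u)=a+\int\frac{\lambda\,dw}{\lambda^2+u^2},\qquad
B(u)=\int\frac{dw}{\lambda^2+u^2}.
\]
$R$ is nonincreasing and $B$ is strictly decreasing. Assume $R>0$. Let $c(u)$ be positive and nondecreasing on an interval, and define there
\begin{equation}
X=u(c-B),\qquad
P(u)={\rm Re}\,\frac1{iuc+\Sigma(iu)}=\frac{R}{R^2+X^2}.
\end{equation}
A subscript $j$ denotes the value at $u_j$. The lemma has three parts.
\begin{itemize}
\item[(i)] If $u_1<u_2$ and $X_2\le0$, then $P_1<P_2$.
\item[(ii)] If $u_0<u_2$ and $P_0\ge2P_2$, then $R_2\le X_2\le u_2c_2$.
\item[(iii)] If, in addition to the hypothesis of (ii), $u_1<u_2$ and $P_1=P_2$, then
\[
R_2\le X_2\le W\equiv\frac{u_2^2c_2-u_1^2c_1}{u_1+u_2}.
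\]
\end{itemize}

To prove (i), put $t=1-c/B$. This function is strictly decreasing, and $X_2\le0$ gives $0\le t_2<t_1<1$. Since $X=-uBt$,
\[
1/P=(1-t^2)R+t^2K,\qquad K=\frac{R^2+u^2B^2}{R}>R .
\]
By Eq.~(\ref{rec}), $1/K={\rm Re}[1/\Sigma(iu)]=\alpha+\int u^2dm/(u^2+\eta^2)$ is nondecreasing. Both $R$ and $K$ are therefore nonincreasing, and
\[
1/P_1\ge(1-t_1^2)R_2+t_1^2K_2>(1-t_2^2)R_2+t_2^2K_2=1/P_2 .
\]

For (ii), part (i) shows that $X_2>0$. Put $F=1/P_2$. As $1/P\ge R$ everywhere,
\begin{equation}
F\ge2/P_0\ge2R_0\ge2R_2 .
\label{F}
\end{equation}
Hence $X_2^2=R_2(F-R_2)\ge R_2^2$. The inequality $X_2\le u_2c_2$ follows from $B>0$.

For (iii), introduce the positive measure
\[
d\kappa=\frac{(u_2^2-u_1^2)\,dw}{(\lambda^2+u_1^2)(\lambda^2+u_2^2)}.
\]
Its moments of order zero, one and two are
\[
M_0=B_1-B_2>0,\qquad M_1=R_1-R_2\ge0,\qquad M_2=u_2^2B_2-u_1^2B_1\ge0 .
\]
The Cauchy--Schwarz inequality gives $M_1^2\le M_0M_2$. This is a two point positivity condition of the kind used to test measured permittivities in Ref.~\cite{milton}. Substituting $B_j=c_j-X_j/u_j$, and using $c_1\le c_2$ and $X_2>0$, we get
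\begin{align*}
M_0&\le X_2/u_2-X_1/u_1\le(X_2-X_1)/u_1,\\
M_2&=(u_1+u_2)W-u_2X_2+u_1X_1 .
\end{align*}
Suppose that $W<X_2$. Then $0\le M_2<u_1(X_2+X_1)$, and so
\[
M_1^2\le M_0M_2<X_2^2-X_1^2 .
\]
But $X_j^2=R_j(F-R_j)$ at both points, because $P_1=P_2$. With Eq.~(\ref{F}) this gives
\[
X_2^2-X_1^2=M_1(M_1+2R_2-F)\le M_1^2 ,
\]
a contradiction. The lemma is proved.

We first apply it to $G$. Since $\epsilon_b$ is real,
\[
I={\rm Im}(\epsilon_b-\epsilon_b^2/\epsilon)={\rm Im}\,(1/\epsilon_b+s/S)^{-1}.
\]
In terms of $\zeta=1/s=i/\omega$ this reads
\begin{equation}
G={\rm Re}\,\frac1{\zeta/\epsilon_b+1/S}.
\label{G}
\end{equation}
Apply Eq.~(\ref{rec}) to $S(s)$. The limits $s\to0$ and $s\to\infty$ give $\alpha=\rho_{dc}/4\pi$ and $\beta=1/D$, so that
\begin{equation}
\frac1S=\frac{\rho_{dc}}{4\pi}+\frac1{D\zeta}+\int\frac{dm(\eta)/\eta}{\zeta+1/\eta}.
\label{dual}
\end{equation}
As a function of $\zeta$ this is again of the form (\ref{st}), with a point mass $1/D$ at $\lambda=0$. Thus $G=P(u)$ with $u=1/\omega$, $R=\rho_1/4\pi\ge\rho_{dc}/4\pi$ and $c=1/\epsilon_b$, which is nondecreasing in $u$.

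Part (iii) with $u_1=1/\omega_+$, $u_0=1/\omega_m$ and $u_2=1/\omega_-$ is Eq.~(\ref{rho}). At the maximum we must have $X\ge0$, for otherwise continuity and (i) would make $P$ strictly increasing there. Hence $1/\epsilon_b(\omega_m)\ge B\ge\omega_m^2/D$, which is Eq.~(\ref{dens}).

Equality for $\rho_{dc}$ or for $D$ requires $m=0$ in Eq.~(\ref{dual}), which means a single Drude term. Conversely, for $m=0$ the function $R$ is constant and $uX=u^2c-1/D$. The maximum is then at $X=0$ and the half maximum points are at $X=\pm R$. This gives $W=R$ and equality in both bounds.

For $H$ we have directly
\begin{equation}
H={\rm Re}\,\frac1{s\epsilon_b+S(s)} .
\label{H}
\end{equation}
Complex conjugation shows that this is $P(u)$ with $u=\omega$, $\Sigma=S$, $c=\epsilon_b$ and $R=4\pi\sigma_1$. Parts (iii) and (ii) are then Eqs.~(\ref{sig}) and (\ref{flank}). Equality in Eq.~(\ref{sig}) holds for $S=a+w_0/s$, where $R$ is again constant. This $S$ is the limit of two Drude terms, one very narrow and one very broad. Equality in Eq.~(\ref{flank}) is approached for $S\to a$, constant $\epsilon_b$ and $\omega\to0$.

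Some restriction on the absorption is necessary for Eq.~(\ref{rho}). A narrow Lorentz oscillator in the window, plus an arbitrarily weak Drude term, has a narrow loss peak and an arbitrarily large $\rho_{dc}$.

Equation (\ref{flank}), however, extends well beyond the relaxational class. Let $\epsilon_b=\epsilon_\infty$, and let $\sigma$ be any causal conductivity whose real part is positive and nonincreasing. It may include interband transitions inside the window. Write $\epsilon=\epsilon_1+i\epsilon_2$. The principal value of $\int_0^\infty dy/(y^2-\Omega^2)$ vanishes, so the Kramers--Kronig relation can be written
\[
\epsilon_1(\Omega)-\epsilon_\infty=8\int_0^\infty\frac{\sigma_1(y)-\sigma_1(\Omega)}{y^2-\Omega^2}\,dy\le0 .
\]
We still have $1/H=R+X^2/R$, with $R=\omega\epsilon_2$ nonincreasing and $X=\omega\epsilon_1$. If $H$ has halved at $\Omega$, the argument of Eq.~(\ref{F}) gives $|\epsilon_1(\Omega)|\ge\epsilon_2(\Omega)$. One possibility is $\epsilon_1(\Omega)\le-\epsilon_2(\Omega)$. The upper flank then lies on the metallic side of the plasma edge, and the band is not a plasmon. The other is $\epsilon_2(\Omega)\le\epsilon_1(\Omega)\le\epsilon_\infty$, which is Eq.~(\ref{flank}).

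We next find all relaxational metals that have a given plasmon pole, taking $\epsilon_b=\epsilon_\infty$ at all frequencies. Let $z$ be a nonreal zero of $\epsilon(s)$. Define $\omega_0$ and $\Gamma$ by
\[
Q(s)=(s-z)(s-\bar z)=s^2+\Gamma s+\omega_0^2 ,
\]
and put
\begin{equation}
d\mu(\gamma)=\frac{d\nu(\gamma)}{\epsilon_\infty Q(-\gamma)},\qquad Q(-\gamma)=|z+\gamma|^2>0 .
\label{mu}
\end{equation}
The condition $z\epsilon(z)=0$ reads $z+\int(\bar z+\gamma)\,d\mu=0$. Its imaginary part says that $\mu$ is a probability distribution, whose averages we denote by $\langle\cdots\rangle$. Its real part says that $\langle\gamma\rangle=\Gamma$. The identity $Q(s)-Q(-\gamma)=(s+\gamma)(s+\Gamma-\gamma)$ now gives
\begin{equation}
s\,\epsilon(s)=\epsilon_\infty Q(s)\left\langle\frac1{s+\gamma}\right\rangle .
\label{fact}
\end{equation}
Conversely, take any probability distribution on $(0,\infty)$ with mean $\Gamma$ and finite $\langle\gamma^2\rangle$ and $\langle1/\gamma\rangle$. Through Eq.~(\ref{mu}) it defines a metal that obeys Eq.~(\ref{fact}) and so has this pole.

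The last factor in Eq.~(\ref{fact}) has no nonreal zeros, which recovers the uniqueness theorem of Ref.~\cite{eremenko}. The factorisation is an elementary case of the one known for generalised Nevanlinna functions \cite{dlls}, and the appearance of a mean damping rate parallels Ref.~\cite{raman}.

Setting $s=0$ in Eq.~(\ref{fact}) and integrating Eq.~(\ref{mu}), we obtain the exact form of Eq.~(\ref{drude}):
\begin{equation}
D=\epsilon_\infty(\omega_0^2+V),\qquad
\rho_{dc}=\frac{4\pi\Gamma}{\epsilon_\infty\omega_0^2}\,\frac1r ,
\label{exact}
\end{equation}
where $V=\langle\gamma^2\rangle-\Gamma^2\ge0$ and $r=\langle\gamma\rangle\langle1/\gamma\rangle\ge1$. The density missed by the Drude formula is thus set by the variance of the rates.

Either $(V,r)=(0,1)$, or $V>0$ and $r>1$. Every pair of the second kind occurs. To see this, consider the quadratic
\[
\gamma^2-\left[\Gamma+\frac{rV}{(r-1)\Gamma}\right]\gamma+\frac V{r-1}.
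\]
It is positive at $\gamma=0$ and equals $-V$ at $\gamma=\Gamma$, so its roots obey $0<\gamma_1<\Gamma<\gamma_2$. The distribution on these two points with mean $\Gamma$ has variance $(\Gamma-\gamma_1)(\gamma_2-\Gamma)=V$. It also has $\langle1/\gamma\rangle=(\gamma_1+\gamma_2-\Gamma)/\gamma_1\gamma_2=r/\Gamma$. A plasmon pole is therefore compatible with any resistivity below the Drude value together with any density above it.

The conductivity at finite frequency is much more tightly fixed. From Eq.~(\ref{mu}),
\[
4\pi\sigma_1(\omega_0)=\epsilon_\infty\left\langle\frac{\gamma\,Q(-\gamma)}{\gamma^2+\omega_0^2}\right\rangle
=\epsilon_\infty\Gamma\left[1-\left\langle\frac{\gamma^2}{\gamma^2+\omega_0^2}\right\rangle\right].
\]
Since $0\le\gamma^2/(\gamma^2+\omega_0^2)\le\gamma/2\omega_0$,
\begin{equation}
\epsilon_\infty\Gamma\left(1-\frac\Gamma{2\omega_0}\right)\le4\pi\sigma_1(\omega_0)\le\epsilon_\infty\Gamma .
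\label{two}
\end{equation}
The spectral weight below a cutoff $\Lambda$ is $\epsilon_\infty\langle Q(-\gamma)(2/\pi)\arctan(\Lambda/\gamma)\rangle$. We use $Q(-\gamma)\le\omega_0^2+\gamma^2$, and bound the arctangent by $\pi/2$ in the first term and by $\Lambda/\gamma$ in the second. This gives
\begin{equation}
8\int_0^\Lambda\sigma_1\,d\omega\le\epsilon_\infty\left(\omega_0^2+\frac2\pi\Gamma\Lambda\right).
\label{weight}
\end{equation}
Both upper bounds are approached by two rates with $\gamma_1\to0$ and $\gamma_2\to\infty$. For $\Gamma<\omega_0$ the lower bound is approached with $\gamma_1\to0$ and $\gamma_2=\omega_0$.

Another consequence of Eq.~(\ref{fact}) is that the plasmon is the only peak in the spectrum. By Eq.~(\ref{rec}),
\[
\langle(s+\gamma)^{-1}\rangle^{-1}=h_0+s+\int\frac{s\,dm(\eta)}{s+\eta}
\]
for some positive measure $m$, with $h_0=1/\langle1/\gamma\rangle$. Expansion at large $s$ shows that $h_0+\int dm=\Gamma$. Insert this in Eq.~(\ref{H}) and put $x=\omega^2$. The terms of the numerator that are linear in $x$ cancel, leaving
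\begin{equation}
I=\epsilon_\infty\frac{\sqrt x\,N(x)}{q(x)},\qquad
N(x)=h_0\omega_0^2+\int\frac{x\,Q(\eta)}{x+\eta^2}\,dm(\eta).
\end{equation}
Here $q=x^2-bx+\omega_0^4$ and $b=2\omega_0^2-\Gamma^2$, with $|b|\le2\omega_0^2$ because $z$ is nonreal.

The function $N$ is positive and concave. The function $q/\sqrt x$ is strictly convex, since its second derivative is $(3x^2+bx+3\omega_0^4)/4x^{5/2}>0$. For each $k>0$ the strictly concave function $N-kq/\sqrt x$ thus has at most two zeros, so $I$ takes each positive value at most twice. As $I$ vanishes at zero and infinite frequency, it has exactly one maximum. The same argument applies to $G$, with the strictly convex function $q/x$ and with $N/x\to0$ at infinity. Its half maximum points are therefore unique.

We now return to La$_{0.7}$Sr$_{0.3}$MnO$_3$. With frequencies in cm$^{-1}$, $4\pi\sigma$ equals 60.0 times the conductivity in $\Omega^{-1}$cm$^{-1}$, and $D=8.97\times10^{-14}\,n/m^\star$ with $n$ in cm$^{-3}$. We take the Lorentzian of Ref.~\cite{gupta}, $I\propto[(\omega-1800)^2+700^2]^{-1}$, and $\epsilon_\infty=4.9$. That fit has large error bars, which carry over to the numbers below.

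The maximum of $G$ is at 1931 cm$^{-1}$, and its half maximum points are at 1338 and 2787 cm$^{-1}$. Equations (\ref{rho}) and (\ref{dens}) give
\[
\rho_{dc}\le4.8\ {\rm m}\Omega\,{\rm cm},\qquad n/m^\star\ge2.0\times10^{20}\ {\rm cm}^{-3}.
\]
The measured resistivities and the doped density satisfy both conditions. So would any smaller resistivity and any larger density. The resistivity comparison therefore gives little support to the assignment, and the small Drude density does not by itself imply localisation.

The optical bounds are far more demanding. For this Lorentzian $H(2300)/H(1640)=0.497$, and a dispersive background would only lower the ratio. Equation (\ref{flank}) then requires
\begin{equation}
\sigma_1(2300\ {\rm cm}^{-1})\le38.4\,\epsilon_b\ \Omega^{-1}{\rm cm}^{-1}\approx190\ \Omega^{-1}{\rm cm}^{-1}.
\label{num}
\end{equation}
If the fitted position and width are read as pole parameters, Eq.~(\ref{two}) places $\sigma_1(1800\ {\rm cm}^{-1})$ between 70 and 115 $\Omega^{-1}$cm$^{-1}$. With a cell volume of 64 \AA$^3$, Eq.~(\ref{weight}) allows at most 0.052 effective carriers per manganese below 1.6 eV.

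Takenaka et al.\ \cite{takenaka} measured 0.346 effective carriers below 1.6 eV at 295 K, with a dc conductivity of 1500--1750 $\Omega^{-1}$cm$^{-1}$. This is more than six times the allowed weight. It corresponds to $\int\sigma_1d\omega=1.27\times10^7\ \Omega^{-1}$cm$^{-2}$ up to 12900 cm$^{-1}$. If their continuum is nonincreasing, as their description of it indicates, then
\[
\sigma_1(2300\ {\rm cm}^{-1})\ge\frac{1.27\times10^7-1750\times2300}{12900-2300}\approx820\ \Omega^{-1}{\rm cm}^{-1}.
\]
Equation (\ref{num}) could be met only with $\epsilon_b>21$. As shown above, this test does not need the relaxational form, so it also covers the $e_g$ interband transitions proposed in Ref.~\cite{simpson} as long as the total $\sigma_1$ is nonincreasing.

The Raman band is strongest at low temperature, but cooling increases the infrared weight \cite{quijada}. Moreover, $Q(-\gamma)\le\omega_0^2$ for $\gamma\le\Gamma$, so Eq.~(\ref{mu}) limits the weight of all rates below $\Gamma$ to $\epsilon_\infty\omega_0^2=(0.49\ {\rm eV})^2$. The far-infrared Drude term of films at 10 K has weight $(1.9\ {\rm eV})^2/3.0=(1.1\ {\rm eV})^2$ \cite{simpson}. We conclude that the band cannot be the bulk plasmon of material with these published optical properties.

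This argument does not identify the band, and it has no bearing on the 2.2 eV luminescence. It also leaves open a plasmon in a poorly conducting surface layer of the pellets, since surface damage is known to suppress the infrared response of this compound \cite{takenaka}. Raman and infrared measurements on the same surface would decide the matter through Eq.~(\ref{num}). Because Eqs.~(\ref{rho})--(\ref{flank}) need no absolute intensity, they can be applied equally to long wavelength electron energy loss spectra of other conductors.

\end{document}
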